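# A one-page proof of the Chandar–Shah–Wornell recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandar, Shah and Wornell proved that a simple message-passing algorithm recovers nonnegative vectors with an ℓ₁/ℓ₁ guarantee, provided the measurement graph has expansion greater than 1/2. We give a short, self-contained proof with the same hypothesis and the same constant. It uses one scalar recurrence, and needs no matchings, flows, peeling decomposition or preliminary error bound. Their exact-recovery theorem is a special case of the same estimate. The argument also reduces the number of iterations from $O(\log k\,\log(cd))$ to $O(\log k)$.

## 1. The problem and the known results

Let $A\in\{0,1\}^{m\times n}$, and let $G$ be the bipartite graph that joins variable $i$ to check $j$ when $A_{ji}=1$. Write $N(v)$ for the neighbourhood of a vertex, and $\Gamma(S)=\bigcup_{i\in S}N(i)$ for a set $S$ of variables. Throughout, every variable has degree $c$ and every check has degree $d$. The graph is an *$(s,\alpha)$-expander* if $|\Gamma(S)|\ge\alpha c|S|$ whenever $|S|\le s$. We fix
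$$0<\epsilon\le\tfrac12,\qquad \alpha=\tfrac12+\epsilon,\qquad \rho=\frac{1-\alpha}{\alpha}=\frac{1-2\epsilon}{1+2\epsilon}\le \exp(-4\epsilon).$$

We observe $y=Ax$ for an unknown $x\in\mathbb R_{\ge0}^n$. The algorithm of [1], a variant of the Counter Braids decoder [2], starts from $\hat x^0=0$ and sets
$$
\hat x^{t+1}_i=
\begin{cases}
\displaystyle\min_{j\in N(i)}\Big(y_j-\sum_{l\in N(j)\setminus i}\hat x^t_l\Big), & t\text{ even},\\[3mm]
\displaystyle\max\Big\{0,\ \max_{j\in N(i)}\Big(y_j-\sum_{l\in N(j)\setminus i}\hat x^t_l\Big)\Big\}, & t\text{ odd}.
\end{cases}
$$
If $d=1$, then $\hat x^t=x$ for all $t\ge1$, so we assume $d\ge2$.

For a vector $v$, write $v(S)=\sum_{i\in S}v_i$. Fix $1\le k\le n$, let $K$ index $k$ largest entries of $x$, and put $\sigma=x(K^c)$. Thus $\sigma=\|x-x^{(k)}\|_1$ is the error of the best $k$-sparse approximation to $x$.

Chandar, Shah and Wornell proved the following two theorems. Constants in $O(\cdot)$ may depend on $\epsilon$, and $\log k$ is read as $1$ when $k=1$.

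**Theorem A** ([1], exact recovery). *If $G$ is a $(\lfloor k/\alpha\rfloor+1,\alpha)$-expander and $x$ is $k$-sparse, then $\hat x^t=x$ for all $t\ge T$, where $T=O(\log k)$.*

**Theorem B** ([1], the main theorem). *If $G$ is a $(\lfloor k/(2\epsilon)\rfloor+1,\alpha)$-expander, then*
$$\|x-\hat x^t\|_1\le\Big(1+\frac d{2\epsilon}\Big)\sigma \tag{1}$$
*for all even $t\ge T$, where $T=O(\log k\,\log(cd))$.*

**The parity of $t$.** Each pass of the loop in [1] performs two of the steps above and ends at an even $t$. The printed statement of Theorem B omits the word "even", but its proof treats only even $t$. This restriction is necessary, because (1) can fail at every odd $t$ (Proposition 3). For odd $t$ we prove a bound with a slightly larger constant, and we prove (1) itself when $\epsilon\le1/6$.

**The known proof.** The simplest earlier proof of Theorem B that I know is the original one. It has three parts.

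1. It peels a set of variables into $O(\log k)$ layers. An induction over the layers, which counts walks, gives a preliminary error bound of the form $(cd)^{O(\log k)}\sigma$.
2. It constructs a generalized matching by the max-flow min-cut theorem, following Feldman et al. [3].
3. It uses the matching to build a sequence of depth-two witness sets. It checks that this construction never gets stuck, and counts multiplicities to obtain a contraction.

Later work calls the algorithm *interval passing*. It extends the algorithm to nonnegative real matrices [4] and characterizes the supports on which exact recovery fails [5].

## 2. What is new

We prove a single estimate that contains Theorems A and B. A reader interested only in Theorem B may take $\theta=1/2$ throughout.

**Theorem 1.** *Let $0<\theta\le\frac12$, and let $G$ be an $(s,\alpha)$-expander for an integer $s$ with $(\alpha-\theta)s>(1-\theta)k$. Put*
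$$C=\frac{1-\theta}{\theta}\cdot\frac{d-1}{2\epsilon},\qquad
r_t=\begin{cases}1,&t\text{ even},\\ (d-1)/\theta,&t\text{ odd}.\end{cases}$$
*Then for every $t\ge 1$ with $k\rho^t<1$,*
$$\|x-\hat x^t\|_1\le\Big(r_t+\frac{C}{1-k\rho^t}\Big)\sigma .$$

**Theorem B follows** by taking $\theta=\frac12$. The condition on $s$ becomes $s>k/(2\epsilon)$, which holds for $s=\lfloor k/(2\epsilon)\rfloor+1$. If $t\ge\ln(kd)/(4\epsilon)$, then $k\rho^t\le1/d$, and so $C/(1-k\rho^t)\le d/(2\epsilon)$. This gives (1) for even $t$, with the smaller threshold $T=O(\log k+\log d)$. For odd $t$ it gives the factor $2(d-1)+d/(2\epsilon)$.

**Theorem A follows** by taking $\theta$ small. The integer $s=\lfloor k/\alpha\rfloor+1$ satisfies $\alpha s>k$, so it satisfies the condition of Theorem 1 for some $\theta>0$. Since $\sigma=0$, we get $\hat x^t=x$ for every $t>\ln(k)/(4\epsilon)$.

There are two further gains.

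- Taking $\theta=\frac14$ and $s=3k$ gives the factor $1+3d/(2\epsilon)$ for even $t\ge\ln(kd)/(4\epsilon)$. So the size of the sets that must expand need not grow as $\epsilon\to0$.
- Solving the same recurrence slightly more carefully gives Theorem B with $T=O(\log k)$, independently of both degrees (Proposition 2).

## 3. Proof of Theorem 1

**The errors.** Let $e^t_i=|x_i-\hat x^t_i|$. The quantity that check $j$ offers to variable $i$ is
$$y_j-\sum_{l\in N(j)\setminus i}\hat x^t_l=x_i+\sum_{l\in N(j)\setminus i}(x_l-\hat x^t_l).$$
By induction, $0\le\hat x^t\le x$ for even $t$, and $\hat x^t\ge x$ for odd $t$. At each step all the offers lie on the same side of $x_i$, and the new estimate is at least as close to $x_i$ as each of them. Hence $e^{t+1}_i\le\sum_{l\in N(j)\setminus i}e^t_l$ for every $j\in N(i)$.

Cap the errors at a level $M\ge0$, to be chosen at the end, by setting $u^t_i=\min(e^t_i,M)$. Then $u^t\le x$ for even $t$, and we still have
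$$u^{t+1}_i\le\sum_{l\in N(j)\setminus i}u^t_l\qquad\text{for every } j\in N(i). \tag{2}$$
Indeed, either the cap changes no term on the right, or the right side is at least $M$.

**Step 1: enlarge $K$.** Start with $S=K$. While some variable outside $S$ has fewer than $\theta c$ neighbours outside $\Gamma(S)$, add it to $S$. At every stage,
$$|\Gamma(S)|\le ck+\theta c(|S|-k).$$
Initially $|S|=k<s$. If $|S|$ reached $s$, expansion would give $\alpha s\le k+\theta(s-k)$, contrary to the hypothesis. So the process stops at a set $S\supseteq K$ with $|S|<s$ and
$$|N(i)\setminus\Gamma(S)|\ge\theta c\qquad\text{for all } i\notin S. \tag{3}$$

**Step 2: the error outside $S$ is always small.** We claim that
$$u^t(S^c)\le r_t\sigma\qquad\text{for all } t\ge0. \tag{4}$$
For even $t$, we have $u^t(S^c)\le x(K^c)=\sigma$. To pass from an even $t$ to $t+1$, sum (2) over all edges $ij$ with $j\notin\Gamma(S)$. These checks see only variables outside $S$, so (3) gives
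$$\theta c\,u^{t+1}(S^c)\le(d-1)\sum_{j\notin\Gamma(S)}(Au^t)_j\le(d-1)c\,u^t(S^c)\le(d-1)c\,\sigma .$$

**Step 3: the error inside $S$ contracts.** Put $U_t=u^t(S)$, and rewrite (2) as
$$u^t_i+u^{t+1}_i\le(Au^t)_j\qquad\text{for every } j\in N(i).$$
For $h>0$, let $S_h=\{i\in S: u^t_i+u^{t+1}_i>h\}$. Every $j\in\Gamma(S_h)$ has $(Au^t)_j>h$, so by expansion
$$\alpha c\,|S_h|\le\big|\{j\in\Gamma(S):(Au^t)_j>h\}\big| .$$
Integrate over $h>0$, and then use (3):
$$\alpha c\,(U_t+U_{t+1})\le\sum_{j\in\Gamma(S)}(Au^t)_j\le c\,U_t+(1-\theta)c\,u^t(S^c).$$
With (4), this becomes
$$\alpha U_{t+1}\le(1-\alpha)U_t+(1-\theta)r_t\sigma . \tag{5}$$

**Step 4: solve the recurrence and choose the cap.** Since $(1-\theta)r_t\le2\epsilon C=(2\alpha-1)C$, inequality (5) gives $U_{t+1}-C\sigma\le\rho\,(U_t-C\sigma)$. Also $U_0\le kM+\sigma\le kM+C\sigma$, because $C\ge1$. Therefore
$$U_t\le C\sigma+k\rho^tM\qquad\text{for all } t\ge1 \text{ and all } M\ge0.$$
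Now fix $t$ with $k\rho^t<1$, and choose $M=e^t(S)$. At time $t$ this cap changes no entry in $S$, so $U_t=M=e^t(S)$. Hence
$$e^t(S)\le\frac{C\sigma}{1-k\rho^t}.$$
The set $S$ does not depend on $M$, so (4) with $M$ large gives $e^t(S^c)\le r_t\sigma$. Adding the two bounds proves the theorem. ∎

### Comparison and credit

The proof above is complete and invokes no outside result. Two observations make it shorter than the original.

The first is to apply expansion to the *sum of two consecutive errors*. That sum is bounded by $(Au^t)_j$, which depends only on the check. The contraction then follows in a single step, with no matching and no witness sets.

The second is the cap. A contraction alone gives an iteration count that depends on $\|x\|_1/\sigma$, which is unbounded. This is why [1] needs its preliminary layer-by-layer bound. The capped errors satisfy the same inequality (2), but their initial mass is at most $kM+\sigma$, so that part of the proof is no longer needed. The separate proof of exact recovery and the monotonicity of the messages are not needed either.

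Some of the ingredients have precedents. Step 1 is a standard greedy closure, used for example in Viderman's decoder [6]; a one-round enlargement appears in [1, 3]. The integration in Step 3 is a level-set form of the sorting argument of Berinde et al. [7]. The cap may be viewed as a quantitative counterpart of the fact that exact recovery depends only on the support of $x$ [5].

## 4. Two complements

Nothing in this section is needed for Theorems A and B.

**Proposition 2.** *Under the hypothesis of Theorem B, inequality (1) holds*

1. *for every even $t\ge1+\ln(2k)/(4\epsilon)$;*
2. *for every odd $t\ge\ln(2kd)/(4\epsilon)$, provided $\epsilon\le1/6$.*

*Proof.* Take $\theta=\frac12$, and put
$$\beta=1-\alpha,\qquad C_t=\frac{\alpha r_{t+1}+\beta r_t}{4\epsilon}.$$
Since $r_{t+2}=r_t$ and $\alpha^2-\beta^2=2\epsilon$, we have $\alpha C_{t+1}=\beta C_t+r_t/2$. So (5) gives
$$U_{t+1}-C_{t+1}\sigma\le\rho\,(U_t-C_t\sigma).$$
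Also $C_0\ge\alpha/(2\epsilon)\ge1$. Exactly as in Step 4, whenever $k\rho^t<1$,
$$\|x-\hat x^t\|_1\le\Big(r_t+\frac{C_t}{1-k\rho^t}\Big)\sigma .$$

In case 1, we have $2\epsilon C_t=\alpha(d-1)+\beta/2\le\alpha d$. Also $k\rho^t\le\rho/2\le\beta$, so $1-k\rho^t\ge\alpha$. This gives (1).

In case 2, put $D=\beta(d-1)+1\le d$. Since $k\rho^t\le1/(2d)$,
$$2\epsilon C_t=\beta(d-1)+\frac\alpha2\le D-\frac12\le D(1-k\rho^t).$$
The factor multiplying $\sigma$ is therefore at most
$$2(d-1)+\frac D{2\epsilon}=\frac{(\frac12+3\epsilon)(d-1)+1}{2\epsilon}\le\frac d{2\epsilon}.\qquad∎$$

One step of the algorithm costs $O(cn)$ operations. For the parameters $c=O(\log(n/k))$ and $d=O(n/k)$ used in [1], the running time for approximate recovery thus falls from $O(n\log^2(n/k)\log k)$ to $O(n\log(n/k)\log k)$.

Finally, we show that the word "even" cannot be dropped from Theorem B.

**Proposition 3.** *There is an instance that satisfies the hypothesis of Theorem B and violates (1) at every odd $t$.*

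*Proof.* Take $k=2$, $d=74$ and $\epsilon=37/108$. Then $\alpha=91/108$ and $\lfloor k/(2\epsilon)\rfloor+1=3$.

The variables are the pairs $(p,a)\in\{1,\dots,d\}\times\{1,\dots,6\}$. The checks are the words $w\in\{1,\dots,6\}^d$. Join $w$ to $(p,a)$ when $w_p=a$. Every check has degree $d$, and every variable has degree $c=6^{d-1}$.

Suppose a set $S$ has $n_p$ elements with first coordinate $p$. The fraction of checks with no neighbour in $S$ is $\prod_p(1-n_p/6)\le(5/6)^{|S|}$. Hence $|\Gamma(S)|\ge6c\,(1-(5/6)^{|S|})$. For $|S|=1,2,3$, the ratio $|\Gamma(S)|/(c|S|)$ is therefore at least $1$, $11/12$ and $91/108$ respectively. So the graph is a $(3,\alpha)$-expander.

Let $x$ equal $1$ on the six variables $(1,a)$ and $0$ elsewhere. Then $\sigma=4$, and $y$ is the all-ones vector. The algorithm alternates between the zero vector at even times and the all-ones vector at odd times. At every odd time,
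$$\|x-\hat x^t\|_1=6\cdot73=438>436=\Big(1+\frac d{2\epsilon}\Big)\sigma.\qquad∎$$
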